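\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper,scale=.76]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\x}{\mathtt{x}}
\newcommand{\ind}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Percolation on scale-free trees: a short proof]{The largest percolation clusters of a scale-free tree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bertoin and Uribe Bravo found the sizes of the largest clusters for supercritical bond percolation on a scale-free random tree, using branching processes with rare mutations. We give a short proof of their theorem that stays in discrete time and needs only means and variances. It rests on a fact about the tree alone: the $r$-th largest subtree has a size close to a constant times $n/r$. Percolation selects the ranks $r$ by coin tossing and keeps a fixed fraction of each selected subtree.
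\end{abstract}
\maketitle

\section{Introduction and statement of the theorem}

Scale-free random trees are built by preferential attachment \cite{BA,Mori}. Let $\beta>-1$, and let $T_1$ consist of the edge $\{0,1\}$. The tree $T_{n+1}$ is obtained from $T_n$ by joining a new vertex $n+1$ to a parent in $\{0,\dots,n\}$. Given the past, this parent is $v$ with probability
$$\frac{d_n(v)+\beta}{2n+\beta(n+1)},$$
where $d_n(v)$ is the degree of $v$ in $T_n$.

Now delete each edge of $T_n$ with probability $q=1-p(n)$, independently of the tree and of the other edges. The components that remain are the clusters, and we list their sizes as $C_{0,n}\ge C_{1,n}\ge\cdots$, completed with zeros. The regime of interest is
\begin{equation}\label{regime}
q\sim\frac{c}{\ln n},\qquad c>0\text{ fixed}.
\end{equation}
For uniform recursive trees, which correspond to $\beta=\infty$, Bertoin \cite{Be1} showed that there is then one giant cluster, followed by clusters of order $n/\ln n$ with Poisson statistics. Bertoin and Uribe Bravo \cite{BU} treated every $\beta>-1$. Our aim is a simple and self-contained proof of their result.

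\begin{theorem}\label{T1}
Let $\alpha=(1+\beta)/(2+\beta)$ and assume \eqref{regime}. Then $C_{0,n}/n\to\e^{-\alpha c}$ in probability. Moreover, for each fixed $j\ge1$,
$$\frac{\ln n}{n}\,(C_{1,n},\dots,C_{j,n})\ \Longrightarrow\ (\x_1,\dots,\x_j),$$
where $\x_1>\x_2>\cdots$ are the atoms of a Poisson random measure on $(0,\infty)$ with intensity
$$\alpha c\,\e^{-\alpha c}\,x^{-2}\,\dd x .$$
In other words, $1/\x_1,\ 1/\x_2-1/\x_1,\dots$ are independent exponential variables with parameter $\alpha c\,\e^{-\alpha c}$.
\end{theorem}

The constant needs a comment. The December 2012 preprint of \cite{BU} prints the intensity as $c\,\e^{-\alpha c}x^{-2}\dd x$, without the leading factor $\alpha$. That form is incorrect, and the factor is lost only in the last computation there. The limiting points found in that preprint are $c\,\e^{-\alpha c}\gamma_i/S_i$, where the $S_i$ are the points of a unit Poisson process and the $\gamma_i$ are independent gamma variables with mean $\alpha$. The expected number of these points above $x$ is $c\,\e^{-\alpha c}\,\E(\gamma_1)/x=\alpha c\,\e^{-\alpha c}/x$, as in Theorem~\ref{T1}. We have compared only with the preprint, and claim no priority for this correction.

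The proof in \cite{Be1} uses a coupling with a random walk that is particular to recursive trees. The proof in \cite{BU}, adapted by Baur \cite{Baur} to other regimes on recursive trees, embeds the tree in continuous time and views deleted edges as mutations. It requires uniform estimates on martingale limits, the asymptotics of the mutation times, a bound on repeated mutations, and an argument to pass from clusters ranked by age to clusters ranked by size.

None of these steps appears below. Our plan is that of Berzunza and Holmgren \cite{BH}, who developed a remark of Bertoin \cite[Section 3]{Be2} on regular trees. One counts the large subtrees, observes that few of them are cut off, and applies the law of large numbers for the giant cluster inside each of those. The results of \cite{BH} concern split trees with a finite branching factor, so they do not cover $T_n$. There the counting is the technical part, and the law of large numbers is taken from a separate paper. Here the counting reduces to one linear recursion and one correlation inequality, and the law of large numbers to a second recursion. We also compare all clusters with their subtrees at once, so that early and late clusters need no separate treatment.

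Section~\ref{S2} involves no percolation, and shows that the $r$-th largest subtree of $T_n$ has about $\alpha n/r$ vertices. Section~\ref{S3} deduces Theorem~\ref{T1}. Everything also holds for $\alpha=1$, which gives the theorem of \cite{Be1}.

\section{Large subtrees of a scale-free tree}\label{S2}

We first describe how a subtree grows, and then count the subtrees above a given size.

\subsection{Description of the growth in terms of weights}

Root the tree at $0$. For $v\ge1$, let $e_v$ be the edge from $v$ to its parent. The \emph{subtree} of $v$ consists of its descendants, $v$ included, and $D_v=D_v(n)$ is its number of vertices at time $n$.

Give each vertex $v$ the \emph{weight}
$$\frac{d_n(v)+\beta}{2+\beta}=\alpha+(1-\alpha)(d_n(v)-1).$$
Parents are chosen in proportion to their weights. A new vertex has weight $\alpha$ and adds $1-\alpha$ to the weight of its parent. So if $v\ge1$ and $D_v=k$, the subtree of $v$ has total weight
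$$w_k=k-1+\alpha .$$

We also need the \emph{planted tree} $P_n$. It is grown from the edge $\{0,1\}$ by the same rule, except that vertex $0$ has weight zero and so is never chosen. We use the same notation in both models. The total weight at time $n$ is
$$W_n=w_n+a,\qquad\text{where $a=\alpha$ for $T_n$ and $a=0$ for $P_n$.}$$
Our basic quantity is
$$F_m(n)=\#\{v\in\{1,\dots,n\}: D_v(n)\ge m\}.$$

Call two vertices \emph{unrelated} if neither lies in the subtree of the other. The next lemma comes from the classical description of subtree sizes by P\'olya urns (see for instance \cite{Janson}). Its second part is a form of the well-known negative dependence between the colours of such an urn \cite{JP}.

\begin{lemma}\label{L1}
Consider $T_n$, and fix $v,m\in\{1,\dots,n\}$.
\begin{enumerate}
\item[(i)] Given $D_v=k$, the subtree of $v$ together with the edge $e_v$ is, up to relabelling, distributed as $P_k$.
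\item[(ii)] Let $G_v$ be the number of vertices $u\ge1$ unrelated to $v$ with $D_u\ge m$. Then
$$\E\big(G_v\ind_{\{D_v\ge m\}}\big)\le \P(D_v\ge m)\,\E F_m(n).$$
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\ge v$, call the step from $T_t$ to $T_{t+1}$ \emph{inner} if the new vertex joins the subtree of $v$, and \emph{outer} otherwise. Given $T_t$, the step is inner with probability $w_{D_v(t)}/W_t$. This depends only on $t$ and on the number $D_v(t)-1$ of earlier inner steps. Given the type of the step, the parent is chosen in proportion to the weights inside, respectively outside, the subtree. Inner steps do not change the weights outside, and outer steps do not change the weights inside.

We may therefore generate the process from three independent sources:
\begin{itemize}
\item the sequence of types, which determines $D_v$;
\item a sequence of planted trees $P_1,P_2,\dots$;
\item a sequence of trees $O_0=T_v,O_1,O_2,\dots$, grown by preferential attachment with $v$ forbidden as a parent.
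\end{itemize}
Up to relabelling, $T_n$ is obtained by gluing $P_{D_v}$ to $O_{n-v+1-D_v}$, the edge $\{0,1\}$ of the former being identified with $e_v$. This proves (i).

Let $g_s$ be the number of non-root vertices of $O_s$ that are unrelated to $v$ and have at least $m$ descendants in $O_s$. Then $g_s$ is nondecreasing in $s$, and $G_v=g_{n-v+1-D_v}$. By independence, $\E(G_v\mid D_v=k)=\E g_{n-v+1-k}$, which is nonincreasing in $k$. Hence conditioning on $D_v\ge m$ cannot increase the mean of $G_v$. Since $G_v\le F_m(n)$, (ii) follows.
\end{proof}

\subsection{Asymptotics for large subtrees}

Counts of subtrees of a fixed size are well understood \cite{HJ}. We need sizes close to $n$, and hence estimates that are uniform in $m$.

\begin{lemma}\label{L2}
In both models, for $1\le m\le n+1$,
$$\Big|\E F_m(n)-\frac{\alpha W_n}{w_m}\Big|\le1 .$$
In particular, $\E F_m(n)\le 3n/m$ for $1\le m\le n$.
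\end{lemma}

\begin{proof}
Let $1\le m\le n$. At time $n$ there are $F_m(n)-F_{m+1}(n)$ subtrees of size exactly $m$, and each receives the next vertex with probability $w_m/W_n$. So $f_m(n)=\E F_m(n)$ satisfies
$$f_{m+1}(n+1)=\Big(1-\frac{w_m}{W_n}\Big)f_{m+1}(n)+\frac{w_m}{W_n}\,f_m(n).$$
The array $\alpha W_n/w_m$ satisfies the same recursion, because
$$\Big(1-\frac{w_m}{W_n}\Big)\frac{\alpha W_n}{w_{m+1}}+\alpha=\frac{\alpha(W_n-w_m+w_{m+1})}{w_{m+1}}=\frac{\alpha W_{n+1}}{w_{m+1}} .$$
So does the difference $\delta_m(n)=f_m(n)-\alpha W_n/w_m$. Since $w_m\le W_n$, the recursion is a convex combination. By induction on $n$, it is thus enough to bound $\delta_m(n)$ for $m=1$ and $m=n+1$. As $F_1(n)=n$ and $F_{n+1}(n)=0$, we find
$$\delta_1(n)=1-\alpha-a,\qquad \delta_{n+1}(n)=-\alpha W_n/w_{n+1},$$
and both lie in $[-1,1]$. The last claim follows from $w_m\ge\alpha m$ and $W_n\le 2n$.
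\end{proof}

\begin{lemma}\label{L3}
In $T_n$, for $1\le m\le n$,
$$\Var F_m(n)\le 18\,\frac nm\Big(1+\ln\frac nm\Big).$$
\end{lemma}

\begin{proof}
Write $F_k=F_k(n)$, and call $v\ge1$ \emph{large} if $D_v\ge m$. Then $F_m^2$ counts the ordered pairs of large vertices. Summing Lemma~\ref{L1}(ii) over $v$ shows that the unrelated pairs contribute at most $(\E F_m)^2$ to $\E F_m^2$.

In every other pair, one vertex lies in the subtree of the other. Given $D_v=k\ge m$, the subtree of $v$ contains on average at most $3k/m$ large vertices, by Lemmas~\ref{L1}(i) and \ref{L2}. Therefore
$$\Var F_m\le\frac6m\,\E\sum_{v=1}^nD_v\ind_{\{D_v\ge m\}}
=\frac6m\,\E\Big(mF_m+\sum_{k=m+1}^nF_k\Big)
\le\frac{18n}{m}\Big(1+\sum_{k=m+1}^n\frac1k\Big),$$
by Lemma~\ref{L2} again. The last sum is at most $\ln(n/m)$.
\end{proof}

Let $D_{(1)}\ge\dots\ge D_{(n)}$ be the sizes $D_1,\dots,D_n$ in $T_n$, ranked in decreasing order, and set $D_{(r)}=0$ for $r>n$. The two lemmas give the main result of this section.

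\begin{theorem}\label{T2}
If $r=r(n)\to\infty$ and $r/n\to0$, then $rD_{(r)}/n\to\alpha$ in probability.
\end{theorem}

\begin{proof}
Fix $x>0$ and put $m=\lceil xn/r\rceil$, so that $m\to\infty$ and $n/m\sim r/x$. By Lemmas~\ref{L2} and \ref{L3}, $F_m(n)$ has mean asymptotic to $\alpha r/x$ and variance $O(r\ln r)$. Thus $F_m(n)/r\to\alpha/x$ in probability. Consequently
$$\P(rD_{(r)}/n\ge x)=\P(F_m(n)\ge r)$$
tends to $1$ if $x<\alpha$, and to $0$ if $x>\alpha$.
\end{proof}

\section{Combining large subtrees with percolation}\label{S3}

Set $\theta=\e^{-\alpha c}$. We start with the cluster at the root. In either model, let $K_n$ be the number of vertices of $\{1,\dots,n\}$ that belong to the cluster of vertex $1$. The following law of large numbers is known for $T_n$ \cite{Be2,BU}. The idea of following the weight of a cluster, rather than its size, is taken from \cite{BU}.

\begin{lemma}\label{L4}
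In both models, $K_n/n\to\theta$ in probability along any sequence of pairs $(n,q)$ with $n\to\infty$ and $q\ln n\to c$.
\end{lemma}

\begin{proof}
Mark each edge as deleted or intact when it is created. The marks have no effect on the weights or on the growth. Let $\mathcal F_t$ be the history up to time $t$, let $Y_t$ be the total weight of the cluster of $1$ at that time, and put $R_t=Y_t/W_t\in[0,1]$.

Given $\mathcal F_t$, the next vertex picks its parent in this cluster with probability $R_t$. In that case $Y$ increases by $1$ if the new edge is intact, and by $1-\alpha$ if it is deleted. Otherwise $Y$ does not change. The increment thus lies in $[0,1]$ and has conditional mean $(1-\alpha q)R_t$. Since $W_{t+1}=W_t+1\ge t$, we obtain
\begin{equation}\label{rec}
\E(R_{t+1}\mid\mathcal F_t)=\Big(1-\frac{\alpha q}{W_{t+1}}\Big)R_t,\qquad
\Var(R_{t+1}\mid\mathcal F_t)\le\frac1{t^2}.
\end{equation}
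By the law of total variance, $\Var R_{t+1}\le\Var R_t+t^{-2}$.

Take $\ell=\lceil\sqrt{\ln n}\,\rceil$. With probability at least $1-q\ell$, which tends to $1$, the first $\ell$ edges are intact and $R_\ell=1$. So $\E R_\ell\to1$ and $\Var R_\ell\to0$. As $q\sum_{t=\ell+1}^n1/W_t\sim q\ln n\to c$, it follows that
$$\E R_n=\E R_\ell\prod_{t=\ell+1}^n\Big(1-\frac{\alpha q}{W_t}\Big)\longrightarrow\theta,\qquad
\Var R_n\le\Var R_\ell+\sum_{t\ge\ell}\frac1{t^2}\longrightarrow0 .$$
Hence $Y_n/n\to\theta$ in probability.

Finally, $|Y_1-K_1|\le1$. The increments of $Y$ and $K$ are equal when the new edge is intact, and differ by at most $1$ otherwise. So $\E|Y_n-K_n|\le1+qn=o(n)$.
\end{proof}

From now on we work with $T_n$ and assume \eqref{regime}. Let $J$ be the set of vertices $v\geq 1$ for which $e_v$ is deleted. For every $v\ge1$, let $X_v$ be the number of descendants of $v$, itself included, that are joined to $v$ by intact edges. The clusters that do not contain $0$ then have sizes $(X_v)_{v\in J}$.

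Before studying these, we look at the whole subtrees that are cut off. Let $B_1\ge B_2\ge\cdots$ be the sizes $(D_v)_{v\in J}$ in decreasing order, completed with zeros. Let $S_1<S_2<\cdots$ be the partial sums of independent standard exponential variables.

\begin{lemma}\label{L5}
For each fixed $j$,
$$\frac{\ln n}{n}\,(B_1,\dots,B_j)\ \Longrightarrow\ \Big(\frac{\alpha c}{S_1},\dots,\frac{\alpha c}{S_j}\Big).$$
\end{lemma}

\begin{proof}
List the vertices $1,\dots,n$ by decreasing $D_v$, breaking ties by label. This order depends only on the tree. Read in this order, the indicators of $\{v\in J\}$ are therefore independent Bernoulli variables with parameter $q$, and they are independent of $T_n$. Extend them to an infinite such sequence, and let $r_1<r_2<\cdots$ be the positions of the successes. Then $B_i=D_{(r_i)}$. The gaps between successes are independent geometric variables, so
$$(qr_1,\dots,qr_j)\Longrightarrow(S_1,\dots,S_j).$$

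Fix $A>1$. Theorem~\ref{T2} applies to every sequence $r(n)$ with $1/A\le qr(n)\le A$, so it holds uniformly over that range. The variable $r_i$ is independent of the tree, and it lies in that range with probability close to $1$ when $A$ and $n$ are large. Hence $r_iD_{(r_i)}/n\to\alpha$ in probability. We conclude by writing
\[\frac{\ln n}{n}\,B_i=\frac{r_iD_{(r_i)}}{n}\cdot\frac{q\ln n}{qr_i}.\qedhere\]
\end{proof}

It remains to see that each of these subtrees keeps a fraction $\theta$ of its vertices, up to an error that is uniformly negligible. A maximum over the empty set is taken to be $0$.

\begin{lemma}\label{L6}
We have $\displaystyle\frac{\ln n}{n}\,\max_{v\in J}|X_v-\theta D_v|\to0$ in probability.
\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,1)$, put $m=\lceil\varepsilon n/\ln n\rceil$, and set
$$\eta_n=\max_{m\le k\le n}\P(|K_k-\theta k|>\varepsilon k),$$
where $K_k$ refers to the planted tree $P_k$ with deletion probability $q=q(n)$. Since $\ln k\sim\ln n$ uniformly in this range, Lemma~\ref{L4} gives $\eta_n\to0$.

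Given $D_v=k$, the variable $X_v$ has the law of $K_k$, by Lemma~\ref{L1}(i). Moreover, the pair $(D_v,X_v)$ is independent of the event $\{v\in J\}$. A union bound and Lemma~\ref{L2} yield
$$\P\big(\exists v\in J:\ D_v\ge m,\ |X_v-\theta D_v|>\varepsilon D_v\big)\le q\,\eta_n\,\E F_m(n)\le\frac{3\,q\ln n}{\varepsilon}\,\eta_n\longrightarrow0 .$$
On the other hand, if $D_v<m$, then $|X_v-\theta D_v|\le D_v<\varepsilon n/\ln n$. So with probability tending to $1$,
$$\frac{\ln n}{n}\,\max_{v\in J}|X_v-\theta D_v|\le\varepsilon\,\max\Big(1,\frac{\ln n}{n}B_1\Big).$$
The last maximum is tight by Lemma~\ref{L5}, and $\varepsilon$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Ranking two families in decreasing order does not increase the largest difference between corresponding terms. So for every $i$, the $i$-th largest of the $(X_v)_{v\in J}$ differs from $\theta B_i$ by at most $\max_{v\in J}|X_v-\theta D_v|$. By Lemmas~\ref{L5} and \ref{L6}, the sizes of the $j$ largest clusters not containing $0$, multiplied by $(\ln n)/n$, converge jointly in distribution to
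$$\x_i=\frac{\alpha c\,\theta}{S_i},\qquad 1\le i\le j .$$

With probability $1-q\to1$ the edge $e_1$ is intact, and then the cluster of $0$ has $K_n+1$ vertices. By Lemma~\ref{L4}, its size divided by $n$ tends to $\theta$ in probability. It is therefore the largest cluster with probability tending to $1$, and on that event the clusters considered above have sizes $C_{1,n},\dots,C_{j,n}$.

Finally, the $1/\x_i=S_i/(\alpha c\theta)$ are the points of a Poisson process of rate $\alpha c\theta$. The map $y\mapsto1/y$ sends the measure $\alpha c\theta\,\dd y$ to $\alpha c\theta\,x^{-2}\dd x$, which gives both descriptions of the limit.
\end{proof}

\end{document}
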